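\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newenvironment{proof}{\par\medskip\noindent{\em Proof. }}{\hfill $\square$\par\medskip}

\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\a{\alpha}

\title{Normal Subgroups of Coxeter Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\maketitle

\begin{abstract}
Let $W$ be an infinite irreducible Coxeter group and $N\neq 1$ a normal
subgroup. If $N$ is finitely generated then $W/N$ is finite. Unless $W$ is
affine, the order of $W/N$ is bounded by a polynomial in the number of
generators of $N$. We also prove versions of these results for commensurated
subgroups and for homology modulo a prime.
\end{abstract}

Schreier \cite{Sch} proved in 1927 that a non-trivial normal subgroup of a free
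group can be finitely generated only if its index is finite. In a non-abelian
free group, his index formula then recovers the index from the number of
generators. Following de la Harpe and Kotschick \cite{HK}, one calls a group a
{\em Schreier group} if each of its finitely generated normal subgroups is finite
or of finite index. Fuchsian groups \cite{Gr}, non-trivial free products (see
\cite{HK}), non-abelian limit groups \cite{BH} and groups with positive first
$\ell^2$-Betti number \cite{Ga} have this property. Casals-Ruiz and Lopez de
Gamiz Zearra \cite{CL} extended Schreier's theorem to right-angled Artin groups
and graph products, where virtually abelian quotients have to be allowed. They
ask \cite[Question 1.9]{CL} for a characterisation of the groups in which every
non-trivial finitely generated normal subgroup has virtually abelian quotient.

Among Coxeter groups, these results cover the right-angled groups and those with
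positive first $\ell^2$-Betti number, while the normal subgroups of the affine
groups were listed by Maxwell \cite{Ma}. They say nothing about, for instance,
the reflection group of a compact simplex in $\mathbb H^4$, which does not split
and whose first $\ell^2$-Betti number is zero. Moreover, many Coxeter groups have
a subgroup of finite index that maps onto $\Z$ with infinite, finitely generated
kernel \cite{JNW}. So a general theorem cannot be insensitive to finite index.

In this note we settle the problem for all Coxeter groups (always assumed to have
finite rank). Two subgroups are {\em commensurable} if their intersection has
finite index in both. An element $g$ {\em commensurates} a subgroup $H$ if
$gHg^{-1}$ is commensurable with $H$, and $H$ is {\em commensurated} if every
element of the ambient group commensurates it.

\begin{Thm}\label{comm}
Every finitely generated commensurated subgroup of a Coxeter group $W$ is
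commensurable with a (possibly empty) product of irreducible factors of $W$. If
$W$ is irreducible, then every non-trivial finitely generated normal subgroup
has finite index.
\end{Thm}

Thus a Coxeter group is a Schreier group if and only if it has at most one
infinite irreducible factor. We also obtain the answer to the question in
\cite{CL} within the class of Coxeter groups: those with the required property
are exactly the irreducible ones and the virtually abelian ones.

Our second result takes the place of the index formula. We write $d(N)$ for the
least number of generators of $N$.

\begin{Thm}\label{poly}
Let $W$ be an irreducible Coxeter group that is neither finite nor affine. There
are constants $C$ and $e$, the latter depending only on the rank of $W$, such
that
$$|W:N|\le C\, d(N)^e$$
for every non-trivial normal subgroup $N$.
\end{Thm}

In particular, $W$ has only finitely many normal subgroups with a given number of
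generators. For normal subgroups of finite index that lie in a certain fixed
subgroup of finite index, we prove the same inequality with the first Betti
number in place of $d(N)$. Lower bounds of this shape are known along particular
towers of congruence subgroups in arithmetic hyperbolic lattices (see, for
example, \cite{KS}). Theorem \ref{poly} needs no arithmeticity and places no
restriction on the quotient $W/N$.

Finite generation can be weakened to a condition on homology. For a prime $p$,
let $W(p)$ be the congruence subgroup of level $p$ defined in section
\ref{walls}. It has finite index in $W$, and $W(2)=W$ if $W$ is right-angled.

\begin{Thm}\label{hom}
Let $W$ and $e$ be as in Theorem \ref{poly}, and let $p$ be a prime. There is a
constant $C_p$ with the following property. If $N\neq1$ is a normal subgroup of
$W$ contained in $W(p)$, and $H_1(N,\F_p)$ has finite dimension $b$, then
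$|W:N|\le C_p\, b^e$.
\end{Thm}

So a non-trivial normal subgroup of an irreducible right-angled Coxeter group has
finite index as soon as its abelianisation is finitely generated. This goes
beyond \cite{CL} in the right-angled case.

Section \ref{walls} collects what we need about walls and trees, and section
\ref{cosets} contains a finiteness criterion for groups generated by involutions.
Theorems \ref{comm}, \ref{poly} and \ref{hom} are proved in sections \ref{fg},
\ref{index} and \ref{homology}. The examples in section \ref{examples} show the
limits of these results.

\section{Walls and trees}\label{walls}

Let $(W,S)$ be a Coxeter system with $S$ finite, let $m_{ss'}$ be the order of
$ss'$, and let $R$ be the set of {\em reflections}, that is, conjugates of
elements of $S$. The components of the Coxeter diagram give the decomposition
$W=W_1\times\dots\times W_n$ into irreducible factors. For the standard facts
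below see \cite[Chapter 5]{Hu} and \cite{Da}. We shall also use the fact that an
infinite irreducible Coxeter group has no non-trivial finite normal subgroup (see
\cite[Theorem 3.4]{PV}).

The group $W$ acts faithfully on the real vector space $V$ with basis
$\{\a_s : s\in S\}$ by
$$s(\a_{s'})=\a_{s'}+2\cos(\pi/m_{ss'})\,\a_s .$$
The vectors $w\a_s$ are the {\em roots}, and each root is positive or negative.
The reflection $t=wsw^{-1}$ corresponds to the pair of roots
$\pm\a_t=\pm w\a_s$, and an element $g\in W$ commutes with $t$ if and only if
$g\a_t=\pm\a_t$.

Let $\mathcal O$ be the ring generated by the algebraic integers
$2\cos(\pi/m_{ss'})$. Then $L=\bigoplus_s\mathcal O\a_s$ is a free abelian group
of finite rank on which $W$ acts faithfully. For an integer $q\ge2$ we define
$W(q)$ to be the kernel of the action on $L/qL$. This is a normal subgroup of
finite index, and $\bigcap_k W(q^k)=1$. If $p$ is prime then $W(p)/W(p^k)$ is a
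$p$-group. If $q\ge3$ then $W(q)$ is torsion-free, by Minkowski's lemma, and no
element of $W(q)$ sends a root $\a$ to $-\a$, because $2\a\notin qL$. In the
right-angled case all the coefficients $2\cos(\pi/m_{ss'})$ lie in $\{0,\pm2\}$,
so $W(2)=W$.

\medskip\noindent{\bf Definition}
The {\em half-space} of a root $\a$ is $D_\a=\{w\in W: w^{-1}\a>0\}$. The
{\em wall} of a reflection $t$ is the partition of $W$ into the two half-spaces
$D_{\pm\a_t}$. Two distinct walls are {\em parallel} if some half-space of one is
disjoint from some half-space of the other.

\medskip
Left multiplication by $g$ sends $D_\a$ to $D_{g\a}$. So it sends the wall of $t$
to that of $gtg^{-1}$, and $t$ interchanges its own two half-spaces. Distinct
reflections have distinct walls, and the following hold.
\begin{enumerate}
\item[(W1)] The number of walls separating $u$ from $v$ is the word length of
$u^{-1}v$. For $s\in S$, the only wall separating $w$ from $ws$ is that of
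$wsw^{-1}$.
\item[(W2)] If $t,t'\in R$ and $tt'$ has infinite order, then the walls of $t$
and $t'$ are parallel.
\end{enumerate}
(In the Davis complex the wall of $t$ is realised by the fixed set of $t$, which
is connected. Point stabilisers are finite, so the two fixed sets in (W2) are
disjoint.)

\begin{lemma}\label{cut}
If $t,t'\in R$ and $g=tt'$ has infinite order, then the wall of $t$ separates
two powers of $g$.
\end{lemma}

\begin{proof}
Choose disjoint half-spaces $D$ of $t$ and $D'$ of $t'$. Then $D\subset t'D'$ and
$D'\subset tD$, and the inclusions are strict because the walls are distinct.
Hence $t'D\subsetneq tD$, that is, $gD\subsetneq D$. The half-spaces $g^kD$,
$k\in\Z$, are therefore strictly nested and belong to distinct walls.

Choose $w\in D\setminus gD$, so that $w\in g^kD$ precisely when $k\le0$. Only
finitely many walls separate $1$ from $w$. So for large $k$ we have
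$1\in g^{-k}D$ and $1\notin g^kD$; in other words $g^k\in D$ and
$g^{-k}\notin D$.
\end{proof}

\begin{lemma}\label{centralise}
Let $H$ be a commensurated subgroup of $W$. If a subgroup of finite index in $H$
centralises a reflection $t\in W_i$, then the projection of $H$ to $W_i$ is
finite.
\end{lemma}

\begin{proof}
Let $V_i$ be the span of the $\a_s$ with $s\in S\cap W_i$. The span of the orbit
$W\a_t$ is an invariant subspace of $V_i$ containing one of these $\a_s$. If
$m_{ss'}\ge3$ then $s'\a_s-\a_s$ is a non-zero multiple of $\a_{s'}$. Since the
diagram of $W_i$ is connected, it follows that $W\a_t$ contains a basis of $V_i$.

For each $w\in W$, a subgroup of finite index in $wHw^{-1}$ fixes $w\a_t$, and
hence so does a subgroup of finite index in $H$. Intersecting finitely many of
these, we find a subgroup of finite index in $H$ that acts trivially on $V_i$.
But $W_i$ acts faithfully on $V_i$, and the other factors act trivially.
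\end{proof}

We next recall the wall trees of \cite{DJ}. The underlying idea goes back to
Millson \cite{Mi}, and was used to find infinite cyclic and free quotients of
subgroups of finite index in \cite{CLR,Go,MV}.

Fix $q\ge3$ and $s\in S$. Let $R_s$ be the set of $W(q)$-conjugates of $s$, and
let $G_s=\langle W(q),s\rangle$. The group $G_s$ contains $R_s$ and acts on it by
conjugation.

\begin{lemma}\label{tree}
The group $G_s$ acts on a tree $T_s$ whose set of unoriented edges is $R_s$, with
the conjugation action. Each $t\in R_s$ inverts its own edge, $G_s$ is transitive
on both edges and vertices, and $W(q)$ acts without inversions.
\end{lemma}

\begin{proof}
The product of two distinct elements of $R_s$ is a non-trivial element of the
torsion-free group $W(q)$, so their walls are parallel. Call two elements of $W$
equivalent if none of these walls separates them, and take the equivalence
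classes as vertices.

Given $t\in R_s$, choose $w$ adjacent to $tw$ in the Cayley graph, and let the
edge $t$ join the classes of $w$ and $tw$. This pair of classes does not depend
on $w$. Indeed, for any other $t'\in R_s$, the elements $w$ and $tw$ lie in the
same half-space of $t'$, which must be the unique one that meets both half-spaces
of $t$. The resulting graph $T_s$ is connected because the Cayley graph is. The
edge $t$ is the only one joining the two sides of the wall of $t$, so every edge
separates and $T_s$ is a tree.

Left multiplication gives the action of $G_s$. It is transitive on edges, and $t$
inverts its edge, so it is transitive on vertices. An element that inverts the
edge $t$ sends $\a_t$ to $-\a_t$, so it does not lie in $W(q)$.
\end{proof}

By Bass--Serre theory \cite[I.5.4]{Se}, each subgroup $K\subset W(q)$ maps onto
the fundamental group of the graph $K\backslash T_s$. We shall repeatedly use the
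following remark: if $K$ is normal in $W$, then two elements of $R_s$ that
define the same edge of $K\backslash T_s$ have the same image in $W/K$.

\section{Involutions and cosets}\label{cosets}

Dicman's lemma \cite[14.5.7]{Ro} says that a finite, conjugation-invariant set of
torsion elements generates a finite group. For involutions, the rearrangement
used in its proof also works modulo a subgroup, which need not be normal.

\begin{prop}\label{dicman}
Let $H$ be a subgroup of a group $G$. Let $X\subset G$ be a set of involutions
that is invariant under conjugation by $M=\langle X\rangle$. If $X$ meets only
finitely many left cosets of $H$, then $H\cap M$ has finite index in $M$.
\end{prop}

\begin{proof}
Suppose that $X$ meets $m$ cosets. Given $g\in M$, write $gH=t_1\cdots t_kH$ with
$t_i\in X$ and $k$ minimal. We claim that $k\le m$. If not, then $t_iH=t_jH$ for
some $i<j$, so $t_it_j=t_i^{-1}t_j\in H$. The identity $tu=(tut)t$ moves a letter
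$t$ one place to the right without changing it, at the cost of replacing $u$ by
another element of $X$. Move $t_j$ to the end of the product in this way, and
then move $t_i$ next to it. We obtain
$$gH=u_1\cdots u_{k-2}\,t_it_jH=u_1\cdots u_{k-2}H$$
with $u_1,\dots,u_{k-2}\in X$, contrary to the choice of $k$.

It remains to see that each set $X^kH$ is a finite union of cosets. If $g\in M$
then $XgH=gXH$, which is a union of $m$ cosets. By induction, $X^kH$ is a union of
at most $m^k$ cosets, each represented by an element of $M$.
\end{proof}

\section{Commensurated subgroups}\label{fg}

Theorem \ref{comm} will follow from a result about arbitrary finitely generated
subgroups. The middle step of the proof is a version, for walls, of the fact that
a finitely generated normal subgroup acts on a minimal Bass--Serre tree either
trivially or with finite quotient \cite[\S2]{BH}.

\begin{thm}\label{general}
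Let $H\subset W$ be finitely generated. Let $X$ be the set of reflections that
commensurate $H$ and are not centralised by any subgroup of finite index in $H$.
Then $H\cap\langle X\rangle$ has finite index in $\langle X\rangle$.
\end{thm}

\begin{proof}
The set $X$ depends only on the commensurability class of $H$. So it is invariant
under conjugation by every element that commensurates $H$, in particular by $H$
and by $\langle X\rangle$.

First we show that the wall of each $t\in X$ separates two elements of $H$. The
subgroup $H_t=H\cap tHt\cap W(3)$ is torsion-free, has finite index in $H$, and
is normalised by $t$. Choose $h\in H_t$ that does not commute with $t$, and put
$t'=hth^{-1}$. Then $tt'=(tht)h^{-1}$ is a non-trivial element of $H_t$. It has
infinite order, and Lemma \ref{cut} applies.

Next, let $Y=Y^{-1}$ be a finite generating set for $H$. Since the wall of
$t\in X$ separates two elements of $H$, it separates $h$ from $hy$ for some
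$h\in H$ and $y\in Y$. The wall of $h^{-1}th$ then separates $1$ from $y$. By
(W1) there are only finitely many such walls. Hence $X$ is the union of the
$H$-conjugacy classes of finitely many elements $t_1,\dots,t_l\in X$.

Finally, $X\subset\bigcup_i Ht_iH$, and $Ht_iH$ consists of
$|H:H\cap t_iHt_i|<\infty$ left cosets of $H$. The result now follows from
Proposition \ref{dicman}.
\end{proof}

\medskip
\noindent{\bf Theorem \ref{comm}}
{\em Every finitely generated commensurated subgroup of a Coxeter group $W$ is
commensurable with a (possibly empty) product of irreducible factors of $W$. If
$W$ is irreducible, then every non-trivial finitely generated normal subgroup
has finite index.}

\begin{proof}
Let $H$ be finitely generated and commensurated, and let $P$ be the product of
those $W_i$ to which $H$ has infinite projection. Then $H\cap P$ has finite index
in $H$. By Lemma \ref{centralise}, every reflection in $P$ belongs to the set $X$
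of Theorem \ref{general}. So $P\subset\langle X\rangle$, and $H\cap P$ has finite
index in $P$.

The last assertion is trivial if $W$ is finite. Otherwise it follows because a
non-trivial normal subgroup is infinite.
\end{proof}

Theorem \ref{comm} complements a result of Le Boudec and Reid. Let $\Gamma$ be a
finitely generated cocompact lattice in a totally disconnected locally compact
group $G$, and let $\Lambda$ be a dense subgroup of $G$ that contains and
commensurates $\Gamma$. Suppose that $G$ has a compact open subgroup with trivial
normal core, that every closed normal subgroup of $G$ is discrete or open, and
that no compact open subgroup of $G$ is topologically finitely generated. They
prove \cite[Theorem 1]{LR} that $H\cap\Gamma$ has finite index in $H$ for every
finitely generated commensurated subgroup $H$ of $\Lambda$. Applying Theorem
\ref{comm} to $H\cap\Gamma$, we get:

\begin{cor}
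If, in this situation, $\Gamma$ is an irreducible Coxeter group, then every
infinite, finitely generated, commensurated subgroup of $\Lambda$ is
commensurable with $\Gamma$.
\end{cor}

\section{A polynomial bound on the index}\label{index}

In this section and the next, $W$ is irreducible and is neither finite nor
affine. In particular it is not virtually abelian \cite{MV}. We fix $q\ge3$ and
use the trees $T_s$ of Lemma \ref{tree}.

\begin{lemma}\label{valence}
Every vertex of $T_s$ has valence at least $3$.
\end{lemma}

\begin{proof}
All vertices have the same valence, possibly infinite. If it is $1$ then
$R_s=\{s\}$, so $W(q)$ centralises $s$, contrary to Lemma \ref{centralise}.

If it is $2$ then $T_s$ is a line, with consecutive edges $t_i$, $i\in\Z$. Since
$t_i$ inverts its own edge, $t_it_{i-1}t_i=t_{i+1}$. Thus $z=t_it_{i+1}$ is
independent of $i$, and each element of $W(q)$ conjugates $z$ to $z^{\pm1}$. So
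$z$ is a non-trivial element with finitely many conjugates in $W$. Its normal
closure $A$ is finitely generated, and the centraliser of $A$ has finite index in
$W$. By Theorem \ref{comm}, $A$ also has finite index. Hence the centre of $A$
has finite index in $W$, a contradiction.
\end{proof}

For a finitely generated group $K$, let $\rho(K)$ be the largest rank of a free
quotient of $K$. For every field $\F$ we have
$$\rho(K)\le\dim H_1(K,\F)\le d(K).$$
We bound the sizes of certain conjugacy classes in terms of $\rho$ by computing
an Euler characteristic. A similar count, for pro-$\mathcal C$ trees, appears in
\cite[\S3]{KZ}.

\begin{prop}\label{classes}
There is an integer $k_0\ge1$ with the following property. If $K$ is a normal
subgroup of finite index in $W$ and $K\subset W(q^{k_0})$, then the image of each
$s\in S$ in $W/K$ has at most $3\,|W:W(q)|\,\rho(K)$ conjugates.
\end{prop}

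\begin{proof}
For each $s$, choose three distinct edges $a_s,b_s,c_s\in R_s$ at a vertex of
$T_s$. Choose $k_0$ so that, for each $s$, these three reflections are distinct
modulo $W(q^{k_0})$. Conjugating by $G_s$, we find at every vertex of $T_s$ three
edges that are distinct modulo $W(q^{k_0})$.

Now let $K$ be as in the statement. The graph $K\backslash T_s$ is finite, since
$W(q)$ is transitive on edges, and at least three distinct edges meet at each of
its vertices. If it has $E$ edges, then it has at most $2E/3$ vertices, so its
fundamental group is free of rank greater than $E/3$. This group is a quotient of
$K$, whence $E\le3\rho(K)$.

The image of $R_s$ in $W/K$ has at most $E$ elements. The conjugacy class of $s$
in $W$ is the union of the sets $gR_sg^{-1}$, where $g$ runs over coset
representatives for $W(q)$. So its image has at most $|W:W(q)|\,E$ elements.
\end{proof}

Propositions \ref{classes} and \ref{dicman} already bound $|W:K|$ in terms of
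$\rho(K)$. To make the bound polynomial we use a theorem of Nikolov and Segal.
This is the only point at which we depend on the classification of finite simple
groups. We state the case of \cite[Theorem 1.2]{NS} in which the normal subgroup
is the whole group, writing $[Q,y]$ for the set $\{x^{-1}y^{-1}xy : x\in Q\}$.

\begin{thm}\label{NS}{\em\cite{NS}}
There is a non-decreasing function $f(r)=O(r^3)$ such that, if $Q$ is a finite
group with symmetric generating set $\{y_1,\dots,y_r\}$, then every element of
the derived group $Q'$ is a product of $f(r)$ elements of the set
$[Q,y_1]\cdots[Q,y_r]$.
\end{thm}

Put $e=|S|\,f(|S|)$. Thus $e=O(|S|^4)$, and $e$ does not depend on $q$.

\begin{cor}\label{corank}
There is a constant $C_0$ such that $|W:K|\le C_0\,\rho(K)^e$ for every normal
subgroup $K$ of finite index in $W$ that is contained in $W(q^{k_0})$.
\end{cor}

\begin{proof}
Let $Q=W/K$ and $c=3\,|W:W(q)|\,\rho(K)$. The image of $S$ is a symmetric
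generating set for $Q$. For $y$ in this image, the set $[Q,y]$ has the same size
as the conjugacy class of $y$, which is at most $c$ by Proposition \ref{classes}.
So $|Q'|\le c^e$ by Theorem \ref{NS}. Since $|Q/Q'|\le2^{|S|}$, we get
$|Q|\le2^{|S|}c^e$.
\end{proof}

As $\rho(K)$ is at most the first Betti number of $K$, this proves the assertion
about Betti numbers made in the introduction.

\medskip
\noindent{\bf Theorem \ref{poly}}
{\em There is a constant $C$ such that $|W:N|\le C\,d(N)^e$ for every non-trivial
normal subgroup $N$ of $W$.}

\begin{proof}
We may assume that $N$ is finitely generated, so it has finite index by Theorem
\ref{comm}. Take $q=3$, and put $K=N\cap W(q^{k_0})$ and $j=|W:W(q^{k_0})|$. Then
$|N:K|\le j$, so $\rho(K)\le d(K)\le j\,d(N)$. By Corollary \ref{corank},
$$|W:N|\le|W:K|\le C_0\,j^e\,d(N)^e,$$
as required.
\end{proof}

\section{Homology of normal subgroups}\label{homology}

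We first show that a non-trivial normal subgroup of infinite index fails to be
finitely generated in a strong way.

\begin{thm}\label{free}
Let $N\neq1$ be a normal subgroup of infinite index in $W$, and let $q\ge3$. For
some $k\ge1$, the group $N\cap W(q^k)$ maps onto a free group of infinite rank.
\end{thm}

\begin{proof}
By Proposition \ref{dicman}, the set $R$ has infinite image in $W/N$. Since $R$
is a finite union of conjugates of the sets $R_s$, we can fix $s$ such that $R_s$
has infinite image.

The group $N$ is infinite, so by Lemma \ref{centralise} some $h\in N\cap W(q)$
does not commute with $s$. Put $s'=hsh^{-1}\in R_s$ and
$g=ss'=(shs)h^{-1}\in N\cap W(q)$. Each of $s$ and $s'$ has a single fixed point
in $T_s$, the midpoint of its edge, and these points are distinct. Hence $g$ is a
hyperbolic isometry of $T_s$. Let $t_i$, $i\in\Z$, be the consecutive edges of
its axis, numbered so that $gt_ig^{-1}=t_{i+l}$ with $l>0$.

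Choose $k$ so that $t_i$ and $t_{i+1}$ are distinct modulo $W(q^k)$ for
$0\le i<l$. The same then holds for all $i$. Let $K=N\cap W(q^k)$, which is
normal in $W$, and let $\Delta=K\backslash T_s$. Consecutive edges of the axis
have distinct images in $\Delta$, and some positive power of $g$ lies in $K$. So
a segment of the axis projects to a non-trivial closed path without backtracking.
Therefore $\Delta$ contains an embedded circuit.

The group $G_s$ normalises $K$, so it acts on $\Delta$, transitively on edges.
Thus every edge of $\Delta$ lies on an embedded circuit. By the choice of $s$,
there are infinitely many edges. But if a connected graph has finitely generated
fundamental group, then all its embedded circuits lie in one finite subgraph,
namely the union of the circuits determined by the edges outside a maximal tree.
So the free group $\pi_1\Delta$ has infinite rank, and it is a quotient of $K$.
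\end{proof}

To descend from $N\cap W(q^k)$ to $N$ we use a standard inequality.

\begin{lemma}\label{pindex}
If $K$ is a normal subgroup of a group $N$ and $N/K$ is a finite $p$-group, then
$\dim H_1(K,\F_p)\le|N:K|\,\dim H_1(N,\F_p)$.
\end{lemma}

\begin{proof}
By Shapiro's lemma, $H_1(K,\F_p)=H_1(N,\F_p[N/K])$. The module $\F_p[N/K]$ has a
composition series with $|N:K|$ factors, each the trivial module $\F_p$. Apply
the long exact sequence in homology to each step.
\end{proof}

\medskip
\noindent{\bf Theorem \ref{hom}}
{\em For each prime $p$ there is a constant $C_p$ with the following property. If
$N\neq1$ is a normal subgroup of $W$ contained in $W(p)$, and $H_1(N,\F_p)$ has
finite dimension $b$, then $|W:N|\le C_p\,b^e$.}

\begin{proof}
Take $q=p^2$ and put $K_k=N\cap W(q^k)$. The group $N/K_k$ embeds in the finite
$p$-group $W(p)/W(q^k)$. So Lemma \ref{pindex} gives
$$\dim H_1(K_k,\F_p)\le|W:W(q^k)|\;b$$
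for all $k\ge1$. In particular no $K_k$ maps onto a free group of infinite rank,
and $N$ has finite index by Theorem \ref{free}. Now take $k=k_0$ and apply
Corollary \ref{corank}:
$$|W:N|\le|W:K_{k_0}|\le C_0\,\rho(K_{k_0})^e\le C_0\,|W:W(q^{k_0})|^e\,b^e.$$
The coefficient of $b^e$ depends only on $W$ and $p$.
\end{proof}

\section{Examples}\label{examples}

{\em Theorem \ref{comm} fails for subnormal subgroups.} Let $W$ be the reflection
group of the right-angled $120$-cell in $\mathbb H^4$. By \cite{JNW}, a subgroup
$G$ of finite index in $W$ maps onto $\Z$ with finitely generated kernel $F$.
Passing to a smaller subgroup, we may assume that $G$ is normal. Then
$F\triangleleft G\triangleleft W$, and $F$ is infinite and of infinite index.

\medskip\noindent
{\em The bound in Theorem \ref{poly} cannot be made linear.} In the same example,
let $\beta$ be the first Betti number of $G$, and let $N_m$ be the kernel of the
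natural map $G\to\Z^\beta\to(\Z/m)^\beta$. It is characteristic in $G$, hence
normal in $W$, and $|W:N_m|\ge m^\beta$. On the other hand
$|F:F\cap N_m|=m^{\beta-1}$ and $N_m/(F\cap N_m)\cong\Z$, so
$$d(N_m)\le m^{\beta-1}d(F)+1.$$
We have not determined the best exponent. Affine groups must be excluded
altogether, since they have infinitely many normal translation subgroups of the
same rank.

\medskip\noindent
{\em The condition $N\subset W(p)$ cannot be dropped from Theorem \ref{hom}.} Let
$W=\mathrm{Sym}(5)\ast\Z/2$, and let $N$ be the normal closure of
$\mathrm{Alt}(5)$. Then $N$ is perfect, being generated by perfect subgroups,
while $W/N$ is the infinite dihedral group.

\end{document}
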